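\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathfrak B}
\newcommand{\dd}{\,\mathrm d}

\title[Optimal remainders and Airy asymptotics]{Optimal Remainders and Airy Asymptotics for $L^1$-Poincar\'e Inequalities on Hamming Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the sharp $L^1$-Poincar\'e inequality on the Hamming cube to
\[
\E|f-\E f|\le\sqrt{\pi/2}\;\E\sqrt{|Df|_2^2-c|Df|_3^2},
\]
where $c>0$ is absolute and both exponents in the remainder are optimal.
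We also show that the best constant in dimension $N$ is $\sqrt{\pi/2}-(\kappa+o(1))N^{-1/3}$, where $\kappa=1.3839\ldots$ is given by a zero of the derivative of the Airy function.

For $\ell^q$-gradients, we prove that the constants of Han and Wang can be lowered at every exponent $q<2$ at which they exceed $1$. The best constant remains equal to $1$ beyond the Kahn--Park exponent, and we find its second-order expansion as $q\uparrow2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Equip $\{-1,1\}^N$ with the uniform measure. Let $x^{\oplus i}$ be the point $x$ with its $i$-th coordinate flipped, and set
\[
D_if(x):=\tfrac12x_i\bigl(f(x)-f(x^{\oplus i})\bigr),\qquad Df:=(D_if)_{i=1}^N .
\]
We write $|\cdot|_q$ for the $\ell^q$-norm and $|\cdot|$ for $|\cdot|_2$. This paper concerns the least constant $K_q(N)$ for which
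\begin{equation}\label{eq:P}
\E|f-\E f|\le K_q(N)\,\E|Df|_q,\qquad f:\{-1,1\}^N\to\R,
\end{equation}
and the dimension-free constant $K_q:=\sup_NK_q(N)$, for $1\le q\le2$.

Ben Efraim and Lust-Piquard~\cite{BELP} proved that $K_2\le\pi/2$. Ivanisvili et al.~\cite{ILHV} lowered this bound and asked whether $K_2$ equals the Gaussian constant $\sqrt{\pi/2}$. Han and Wang~\cite{HW} gave a positive answer, as did a preprint of Tomar (see the account in~\cite{FG}). More generally, it is shown in~\cite{HW} that
\begin{equation}\label{eq:HW}
K_q\le C_q:=\sup_{N\ge1}\frac{S_N}{N^{1/q}},\qquad
S_N:=\sum_{k=0}^{N-1}\frac{(N-1)!}{(N-1-k)!\,N^k}.
\end{equation}
Here $C_2=\sqrt{\pi/2}$, and $C_q=1$ exactly when $q\le q_1:=1/\log_2(3/2)$. The number $1/q_1$ is the isoperimetric exponent of Kahn and Park~\cite{KP}. For Boolean functions, Durcik et al.~\cite{DIRX} showed that the best constant at $q=2$ is $1$.

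The constants $C_q$ are optimal for a relaxation of \eqref{eq:P}, in which the gradient is replaced by the Beckmann boundary. For \eqref{eq:P} itself, their optimality is established in~\cite{HW} only for $q\le q_1$ and $q=2$. We improve \eqref{eq:HW} on the whole range $q_1<q\le2$: by a smaller constant for $q<2$, and by an optimal remainder at $q=2$.

\medskip
\noindent\textbf{Remainder terms.}
A fixed part of the gradient can be removed from the sharp inequality.

\begin{theorem}[Optimal remainder, Corollary~\ref{cor:rem}]\label{thm:A}
There is an absolute constant $c\in(0,1]$ such that, for every $N$ and every $f:\{-1,1\}^N\to\R$,
\[
\E|f-\E f|\le\sqrt{\frac\pi2}\;\E\sqrt{|Df|_2^2-c\,|Df|_3^2}.
\]
Moreover, for $2<r\le\infty$ and $\gamma>0$, the inequality
\begin{equation}\label{eq:family}
\E|f-\E f|\le\E\left[|Df|_2\left(\sqrt{\frac\pi2}-c_{r,\gamma}\Bigl(\frac{|Df|_r}{|Df|_2}\Bigr)^{\gamma}\right)\right]
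\end{equation}
holds with some $c_{r,\gamma}>0$ independent of $N$ if and only if $\gamma\ge2$ and $\gamma(\frac12-\frac1r)\ge\frac13$.
\end{theorem}

Every valid inequality \eqref{eq:family} follows from the case $(r,\gamma)=(3,2)$. The integral formula of~\cite{HW} yields the weaker case $(3,3)$; see Lemma~\ref{lem:deficit}.

\medskip
\noindent\textbf{Fixed dimension.}
Since $S_N$ is Ramanujan's $Q$-function, we have
\[
\frac{S_N}{\sqrt N}=\sqrt{\frac\pi2}-\frac1{3\sqrt N}+O(N^{-1});
\]
see~\cite{FGKP}. The Bernoulli estimate of~\cite{HW} cannot bound $K_2(N)$ by less than this quantity. The true correction is of larger order. Let $-\Lambda=-1.01879\ldots$ be the largest zero of $\mathrm{Ai}'$, and put
\[
\kappa:=(2\pi)^{1/6}\Lambda=1.3839\ldots .
\]

\begin{theorem}[Fixed dimension, Corollary~\ref{cor:dim}]\label{thm:B}
As $N\to\infty$,
\[
K_2(N)=\sqrt{\frac\pi2}-\frac{\kappa}{N^{1/3}}+o(N^{-1/3}).
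\]
\end{theorem}

The upper bound is a special case of a dimension-free statement, Theorem~\ref{thm:airy}. The lower bound comes from majority functions smoothed over a layer of width about $N^{-1/3}$, with a profile whose derivative approximates the square of an Airy function.

\medskip
\noindent\textbf{Subquadratic gradients.}
The known cases of equality in \eqref{eq:HW} turn out to be the only ones.

\begin{theorem}[Subquadratic gradients, Corollary~\ref{cor:sub}]\label{thm:C}
The following statements hold.
\begin{enumerate}
\item $K_q<C_q$ for every $q_1<q<2$.
\item There is $q_*\in(q_1,2)$ such that $K_q=1$ if and only if $q\le q_*$.
\item As $\varepsilon:=\frac1q-\frac12\downarrow0$,
\[
K_q=C_2\Bigl(\frac{3C_2\varepsilon}{e\kappa}\Bigr)^{3\varepsilon}+o(\varepsilon).
\]
\end{enumerate}
\end{theorem}

For comparison, the expansion of $S_N$ gives $C_q=C_2(6C_2\varepsilon/e)^{2\varepsilon}+o(\varepsilon)$. We do not determine the value of $q_*$, the exact value of $K_q$ for $q_*<q<2$, or the best constant $c$ in Theorem~\ref{thm:A}.

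\subsection{Proof strategies}
Semigroup duality writes $\E|f-\E f|=\E[Df\cdot V]$, where the field $V$ is built from the sign of $f-\E f$. The bound \eqref{eq:HW} is then H\"older's inequality at each vertex. This step ignores two properties of a gradient: $D_if$ has the same value at both ends of an edge, and $D_iD_jf=D_jD_if$. That the structure of gradients might improve on the dual bound was suggested in~\cite[Section~2]{ILHV}. Our proofs exploit these two properties.

At $q=2$, they produce a competition between two losses. Near-equality in the bound on $V$ forces $|Df|$ to concentrate in a thin layer, and a layer of width $w$ costs about $w$. Near-equality in H\"older's inequality forces $|Df|$ to change little along edges, and for such a layer this costs about $1/(Nw^2)$. The balance occurs at $w\approx N^{-1/3}$. A similar effect of blurred interfaces was found by Caillaud and Chambolle~\cite{CC} for finite-difference total variation in the plane.

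To obtain a dimension-free remainder, we restrict $f$ to a random subcube, on which the direction of $Df$ is close to a fixed vector. We then test each dyadic size of the coordinates of this vector against its own time scale of the semigroup. Random restrictions were used for isoperimetry on the cube by Eldan et al.~\cite{EKLM}.

For the sharp constant $\kappa$, we rescale the layer and pass to a limit in law. The two properties of gradients combine into a one-dimensional integration-by-parts formula, and a rearrangement argument leads to the ground state of $-\mathrm d^2/\mathrm d\ell^2+|\ell|$.

For $q<2$, we show that every vertex where $V$ is nearly extremal and of norm greater than $1$ has a neighbor where $V$ is not nearly extremal. Part of the field can then be moved to that neighbor.

\subsection{Organization of the paper}
Section~\ref{sec:def} recalls the results of~\cite{HW} that we need and decomposes the deficit. Section~\ref{sec:rem} proves the dimension-free remainder estimate. Section~\ref{sec:airy} contains the Airy lower bound for the deficit and the matching test functions. Section~\ref{sec:sub} treats the redistribution of the dual field for $q<2$. Section~\ref{sec:final} deduces the three theorems.

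\section{Deficit decompositions}\label{sec:def}

We abbreviate $C:=C_2=\sqrt{\pi/2}$. The symbol $Z$ denotes a standard normal variable, with density $\varphi$ and distribution function $\Phi$, so that $\E|Z|=2\varphi(0)=1/C$. For a vector $z$, we write $xz:=(x_iz_i)_i$ and $z_I:=(z_i\mathbf 1_{i\in I})_i$. Constants implicit in $\lesssim$ are absolute unless stated otherwise.

\subsection{Malliavin weights}
For independent $B_i\sim\operatorname{Ber}(s)$, let
\[
\B(v):=\int_0^1\E\Bigl|\sum_iv_i(B_i-s)\Bigr|\,\frac{\mathrm ds}s,
\qquad
\overline\B(v):=\B(|v_1|,\dots,|v_N|).
\]

\begin{theorem}[{Han--Wang~\cite[Theorem~4.5 and Section~5]{HW}}]\label{thm:HW}
For $v\in\R^N$ and $1\le q\le2$,
\[
\B(v)\le\overline\B(v)=\int_0^\infty\Bigl(1-\prod_i(1+|v_i|s)e^{-|v_i|s}\Bigr)\frac{\mathrm ds}{s^2}\le C_q|v|_q .
\]
For $q<2$, every maximizer of $\B$ on the unit $\ell^q$-sphere has the form $\pm m^{-1/q}\mathbf 1_I$ with $\#I=m$. The function $q\mapsto C_q$ is continuous on $[1,2)$.
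\end{theorem}

We use the weights of~\cite{ILHV,IHV}. Let $h:\{-1,1\}^N\to[-1,1]$, identified with its multilinear extension, and let $0<\theta\le\pi/2$. Under $\Pp_{x,\theta}$, the point $Y$ is obtained by flipping each coordinate of $x$ independently with probability $s=(1-\cos\theta)/2$. With $B_i=\mathbf 1_{Y_i\ne x_i}$, the variables
\[
\xi_i:=\frac{Y_i-x_i\cos\theta}{\sin\theta}=-x_i\frac{B_i-s}{\sqrt{s(1-s)}}
\]
are independent and standardized, and $\E_{x,\theta}|\xi_i|^3\le2/\sin\theta\le\pi/\theta$. Define
\begin{gather*}
u_\theta(x):=\E_{x,\theta}h(Y)=h(x\cos\theta),\\
U_\theta(x):=\E_{x,\theta}[h(Y)\xi]=\sin\theta\,(\nabla h)(x\cos\theta),
\qquad
V:=\int_0^{\pi/2}U_\theta\dd\theta .
\end{gather*}
The $i$-th components of $U_\theta$ and $V$ do not depend on $x_i$. For $i\ne j$ we have $D_jU_{\theta,i}=\cot\theta\,\E_{x,\theta}[h(Y)\xi_i\xi_j]$. Differentiation and Bessel's inequality give
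\begin{equation}\label{eq:U}
\begin{gathered}
Du_\theta=\cot\theta\,U_\theta,\qquad x\cdot U_\theta=-\partial_\theta u_\theta,\\
|U_\theta|\le1,\qquad\sum_{i,j}(D_jU_{\theta,i})^2\le2\cot^2\theta .
\end{gathered}
\end{equation}
Testing on Walsh functions shows that
\begin{equation}\label{eq:cov}
\E[(f-\E f)h]=\E[Df\cdot V].
\end{equation}
For $z\in\R^N$, put $e_\theta(z):=\E_{x,\theta}|z\cdot\xi|-z\cdot U_\theta(x)$. This quantity is nonnegative and $2$-Lipschitz in $z$. Since $\mathrm ds=\sqrt{s(1-s)}\dd\theta$ and $\E|\sum v_i(B_i-s)|$ is symmetric under $s\leftrightarrow1-s$,
\begin{equation}\label{eq:zV}
z\cdot V(x)=\B(xz)-\int_0^{\pi/2}e_\theta(z)\dd\theta .
\end{equation}
In particular, $|V|_p\le C_q$ when $1/p+1/q=1$.

\subsection{The deficit}
For nonconstant $f$, we always take $h=\sgn(f-\E f)$. Let $\Pp_f$ be the probability measure with density $|Df|/\E|Df|$, and set
\[
\delta:=C-\frac{\E|f-\E f|}{\E|Df|},\qquad
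\nu:=\frac{Df}{|Df|},\qquad
\beta:=|\nu|_3^3,\qquad a:=\frac VC .
\]
The unit vector $\nu$ is defined $\Pp_f$-almost surely, and $|a|\le1$. By \eqref{eq:cov},
\begin{equation}\label{eq:delta}
\delta=C\,\E_f[1-\nu\cdot a].
\end{equation}

\begin{lemma}[Two decompositions]\label{lem:deficit}
It holds that
\begin{align}
\delta&\ge\frac17\E_f\beta+\int_0^{\pi/2}\E_fe_\theta(\nu)\dd\theta,\label{eq:d1}\\
\delta&\ge\frac C2\E_f|\nu-a|^2+\int_0^{\pi/2}\E_fe_\theta(a)\dd\theta .\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
For $t\ge0$ we have $\log(1+t)-t+t^2/2\ge t^3/(3+3t)$. Hence
\[
\prod_i(1+|\nu_i|s)e^{-|\nu_i|s}\ge e^{-s^2/2}\Bigl(1+\frac{\beta s^3}{3(1+s)}\Bigr).
\]
By Theorem~\ref{thm:HW} and Jensen's inequality,
\[
\B(x\nu)\le C-\frac\beta3\int_0^\infty\frac{se^{-s^2/2}}{1+s}\dd s\le C-\frac\beta{3(1+C)}\le C-\frac\beta7 .
\]
Now \eqref{eq:zV} and \eqref{eq:delta} give \eqref{eq:d1}. For \eqref{eq:d2}, write $2(1-\nu\cdot a)=|\nu-a|^2+1-|a|^2$, and note that
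\[
\tfrac C2(1-|a|^2)\ge C|a|-C|a|^2\ge\B(xa)-a\cdot V.\qedhere
\]
\end{proof}

We use the Berry--Esseen theorem in the following form~\cite[Theorem~1.1]{Gol}. If the $X_i$ are independent and centered, with total variance $\sigma^2>0$, then for every $\gamma\in\R$,
\begin{equation}\label{eq:BE}
\Bigl|\E\bigl|\textstyle\sum_iX_i+\gamma\bigr|-\E|\sigma Z+\gamma|\Bigr|\le\sigma^{-2}\sum_i\E|X_i|^3 .
\end{equation}
Define $\mathcal I$ on $[-1,1]$ by $\mathcal I(2\Phi(t)-1)=2\varphi(t)$ and $\mathcal I(\pm1)=0$. Since $\mathcal I''=-1/\mathcal I\le-1$, we have $\mathcal I(u)\le1/C-u^2/2$.

\begin{lemma}[Gaussian comparison]\label{lem:gauss}
For every unit vector $z$,
\begin{equation}\label{eq:prof}
|z\cdot U_\theta|\le\mathcal I(u_\theta)+\frac{\pi|z|_3^3}\theta,
\qquad
\Bigl|e_\theta(z)-\frac1C+z\cdot U_\theta\Bigr|\le\frac{\pi|z|_3^3}\theta .
\end{equation}
Moreover, with $E_\theta:=e_\theta(\nu)+\min\{1,\beta/\theta\}$, every index set $I$ satisfies
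\begin{equation}\label{eq:align}
u_\theta^2\lesssim E_\theta,\qquad|\nu_I|^2-2C\,\nu_I\cdot U_\theta\lesssim E_\theta .
\end{equation}
\end{lemma}

\begin{proof}
The second bound in \eqref{eq:prof} is \eqref{eq:BE}. For the first, note that $U_\theta=0$ if $|u_\theta|=1$. Otherwise choose $t$ with $2\Phi(t)-1=u_\theta$. Then
\[
\pm z\cdot U_\theta\le\E_{x,\theta}|{\pm z}\cdot\xi+t|-tu_\theta,
\qquad\E|Z+t|-tu_\theta=2\varphi(t),
\]
and \eqref{eq:BE} applies.

The bounds \eqref{eq:align} are trivial if $\beta\ge\theta$, so assume $\beta<\theta$. The first follows from \eqref{eq:prof} with $z=\nu$. For the second, let $z=\nu-\nu_I/2$, so that $\frac12\le|z|\le1-\frac14|\nu_I|^2$. Applying \eqref{eq:prof} to $z/|z|$ and to $\nu$ gives
\[
z\cdot U_\theta\le\frac1C-\frac{|\nu_I|^2}{4C}+\frac{4\pi\beta}\theta,
\qquad
\nu\cdot U_\theta\ge\frac1C-e_\theta(\nu)-\frac{\pi\beta}\theta .
\]
Subtracting proves the claim.
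\end{proof}

\subsection{Integration by parts}
The adjoint of $D_j$ is
\[
D_j^*\omega=x_j\omega-D_j\omega=\tfrac12x_j\bigl(\omega(x)+\omega(x^{\oplus j})\bigr).
\]
Since $D_iD_i=0$ and $D_iD_j=D_jD_i$, every function $\omega$ satisfies
\begin{equation}\label{eq:ibp}
\E_f[\nu_iD_i^*\omega]=0,\qquad
\E_f[\nu_iD_j^*\omega]=\E_f[\nu_jD_i^*\omega].
\end{equation}
The first identity remains true when $\Pp_f$ is conditioned on a subcube in which $x_i$ is free. We also record the product rule
\begin{equation}\label{eq:prod}
D_j(\psi\omega)=\psi D_j\omega+\omega(x^{\oplus j})D_j\psi .
\end{equation}

\section{The dimension-free remainder}\label{sec:rem}

The goal of this section is to replace $\beta$ by $\beta^{2/3}$ in the first term of \eqref{eq:d1}.

\begin{theorem}[Remainder estimate]\label{thm:rem}
Every nonconstant $f$ satisfies $\E_f|\nu|_3^2\lesssim\delta$.
\end{theorem}

\subsection{Fixed directions}
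We begin by comparing $\nu$ with a constant vector.

\begin{lemma}\label{lem:fixed}
Let $\E'$ denote expectation under $\Pp_f$ conditioned on a subcube of positive measure with free coordinates $F$. For every fixed $v\in\R^F$,
\[
|v|_3^2\lesssim\E'|\nu_F-v|^2+\int_0^1\E'E_\theta\dd\theta .
\]
\end{lemma}

\begin{proof}
Assume $t:=|v|_3>0$. For $\tau\in\{1,\frac12,\frac14,\dots\}$, let
\begin{gather*}
I=I_\tau:=\{i\in F:\tau t/2<|v_i|\le\tau t\},\\
\eta_\tau:=|v_I|^2,\qquad
\delta_\tau:=\E'|\nu_I-v_I|^2,\qquad
\epsilon_\tau:=\int_{\tau/2}^\tau\E'E_\theta\dd\theta .
\end{gather*}
Then $\#I\le8\tau^{-3}$ and $t^2\le\sum_\tau\tau\eta_\tau$. It therefore suffices to show that $\tau\eta_\tau\lesssim\delta_\tau+\epsilon_\tau$.

Put $R=\nu_I\cdot x$ and $d=v_I\cdot x$. By \eqref{eq:ibp},
\begin{equation}\label{eq:R}
\E'[R\omega]=\E'[\nu_I\cdot D\omega]\qquad\text{for every }\omega .
\end{equation}
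The choice $\omega=d$ gives $\E'[Rd]=\E'[\nu_I\cdot v_I]\le2\eta_\tau+\delta_\tau$. Also, $\E'(R-d)^2\le8\tau^{-3}\delta_\tau$ by Cauchy--Schwarz. Since $R^2\le(R-d)^2+2Rd$, we obtain
\[
\tau^3\E'R^2\lesssim\delta_\tau+\tau\eta_\tau .
\]

Choose $\theta\in[\tau/2,\tau]$ with $\tau\E'E_\theta\le2\epsilon_\tau$. By \eqref{eq:U}, \eqref{eq:R} with $\omega=u_\theta$, and \eqref{eq:align},
\[
\tau\,\E'[\nu_I\cdot U_\theta]=\tau\tan\theta\,\E'[Ru_\theta]
\lesssim(\tau^3\E'R^2)^{1/2}(\tau\E'E_\theta)^{1/2}.
\]
We now use $\eta_\tau\le2\delta_\tau+2\E'|\nu_I|^2$ and the second bound in \eqref{eq:align} to get
\[
\tau\eta_\tau\lesssim\delta_\tau+\epsilon_\tau+\sqrt{(\delta_\tau+\tau\eta_\tau)\epsilon_\tau}.
\]
This implies the required estimate.
\end{proof}

\subsection{Random restrictions}
A suitable vector $v$ is supplied by the first-level Fourier coefficients of a random restriction of $h$.

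\begin{proof}[Proof of Theorem~\ref{thm:rem}]
\textbf{Step 1.}
By \eqref{eq:d1}, there is $\theta_0\in[\pi/3,\pi/2]$ with $\E_fe_{\theta_0}(\nu)\le2\delta$. Set $p=1-\cos\theta_0\ge\frac12$. Let $x\sim\Pp_f$, and let $F$ contain each index independently with probability $p$, independently of $x$. We write $\overline\E$ for the joint expectation.

Let $Y$ be obtained from $x$ by resampling the coordinates in $F$ uniformly. Given $x$ alone, $Y$ has law $\Pp_{x,\theta_0}$, and
\[
\sin\theta_0\;\nu\cdot\xi=\nu_F\cdot Y+\gamma,\qquad
\gamma:=\sum_i\nu_ix_i(p-\mathbf 1_{i\in F}).
\]
With $\E_Y$ denoting expectation given $(x,F)$, define
\begin{gather*}
g:=\E_Y[h(Y)Y_F],\qquad
e^F:=\E_Y\bigl[|\nu_F\cdot Y+\gamma|-h(Y)(\nu_F\cdot Y+\gamma)\bigr]\ge0,\\
Q:=\beta+e^F+(|\nu_F|^2-p)^2 .
\end{gather*}
The vector $g$ depends only on $(F,x_{F^c})$. Averaging over $F$ gives $\E_Fe^F\le e_{\theta_0}(\nu)$ and $\E_F(|\nu_F|^2-p)^2\le\beta$. Hence $\overline\E Q\lesssim\delta$.

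\textbf{Step 2.}
Since $|h|\le1$, every $z\in\R^F$ satisfies
\begin{equation}\label{eq:subgrad}
(z-\nu_F)\cdot g\le\E_Y|z\cdot Y+\gamma|-\E_Y|\nu_F\cdot Y+\gamma|+e^F .
\end{equation}
Suppose that $Q\le c_1$, where $c_1$ is a small absolute constant. Then $|\nu_F|\ge\frac12$.

First take $z=\nu_F+\sqrt Q\,z'$, where $z'\in\R^F$ is a unit vector orthogonal to $\nu_F$. We have $0\le|z|-|\nu_F|\le Q$ and $|z|_3^3\lesssim Q$. By \eqref{eq:BE}, the right side of \eqref{eq:subgrad} is $O(Q)$. Thus
\[
\operatorname{dist}(g,\R\nu_F)\lesssim\sqrt Q .
\]
Next take $z=0$, which gives $\nu_F\cdot g\ge\E_Y|\nu_F\cdot Y+\gamma|-|\gamma|-Q\ge-Q$. Put $2c_0:=\E|Z/2+1|-1>0$. The quantity $\E|\sigma Z+\gamma|-|\gamma|$ increases with $\sigma$ and decreases with $|\gamma|$. So if also $|\gamma|\le1$, then \eqref{eq:BE} yields $\nu_F\cdot g\ge2c_0-O(Q)\ge c_0$.

Let $\mathcal G:=\{|g|\ge c_0\}$, and set $v:=\sqrt p\,g/|g|$ on $\mathcal G$. Both depend only on $(F,x_{F^c})$. The preceding estimates show that
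\begin{equation}\label{eq:anchor}
\{|\gamma|\le1,\ Q\le c_1\}\subset\mathcal G,\qquad
|\nu_F-v|^2\lesssim Q\quad\text{on }\mathcal G .
\end{equation}
Indeed, on $\mathcal G\cap\{Q\le c_1\}$ the component of $g$ along $\nu_F$ is at least $c_0/2$, and $\bigl||\nu_F|-\sqrt p\bigr|\lesssim\sqrt Q$. When $Q>c_1$, the second assertion is trivial.

\textbf{Step 3.}
For fixed $x$ we have $\E_F\gamma^2\le\frac14$ and $\E_F|\nu_F|_3^3=p\beta$. Therefore
\[
\E_F\bigl[|\nu_F|_3^2\mathbf 1_{|\gamma|\le1}\bigr]
\ge\beta^{-1/3}\E_F\bigl[|\nu_F|_3^3\mathbf 1_{|\gamma|\le1}\bigr]
\ge\bigl(p-\tfrac14\bigr)\beta^{2/3}\ge\tfrac14\beta^{2/3}.
\]
Together with \eqref{eq:anchor}, this gives $\E_f\beta^{2/3}\lesssim\delta+\overline\E[\mathbf 1_{\mathcal G}|v|_3^2]$. Apply Lemma~\ref{lem:fixed} conditionally on $(F,x_{F^c})$. By \eqref{eq:anchor} and \eqref{eq:d1},
\[
\E_f\beta^{2/3}\lesssim\delta+\int_0^1\E_fE_\theta\dd\theta\lesssim\delta+\E_f[\beta\log(e/\beta)].
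\]
For every $\epsilon>0$ there is $M_\epsilon$ such that $\beta\log(e/\beta)\le\epsilon\beta^{2/3}+M_\epsilon\beta$ on $(0,1]$. We absorb the first term and use $\E_f\beta\le7\delta$ for the second.
\end{proof}

\section{Airy asymptotics}\label{sec:airy}

The operator $-\mathrm d^2/\mathrm d\ell^2+\ell$ on $(0,\infty)$ with Neumann boundary condition has ground state $\mathrm{Ai}(\ell-\Lambda)$ and lowest eigenvalue $\Lambda$. By scaling, for $\alpha>0$,
\begin{equation}\label{eq:airy}
\inf\Bigl\{\int_0^\infty(\alpha\chi'^2+\ell\chi^2)\dd\ell:\int_0^\infty\chi^2\dd\ell=1\Bigr\}=\Lambda\alpha^{1/3}.
\end{equation}
We show that this variational problem governs small deficits.

\begin{theorem}[Airy lower bound]\label{thm:airy}
Consider a sequence of nonconstant functions $f$ on cubes of arbitrary dimensions, and a sequence of real numbers $n\to\infty$, such that $\delta=O(n^{-1/3})$. Fix $L\ge1$ and put $\alpha(z):=\sum_iz_i^2\min\{nz_i^2,L\}$. Then
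\[
\delta\ge\kappa n^{-1/3}\bigl(\E_f\,\alpha(\nu)^{1/3}-o(1)\bigr).
\]
\end{theorem}

\subsection{A one-dimensional comparison}
Let $R$ be a square-integrable random variable, and let $R^*$ be the decreasing rearrangement of $|R|$ on $(0,1)$. Put $J(p)=\int_0^pR^*$. Let $H_R:[0,\infty)\to[0,1]$ be the solution of
\[
H'=-J(H),\qquad H(0)=1 .
\]
It depends only on the law of $R$. We also set $k_t(\ell):=2\ell t^{-2}\varphi(\ell/t)$, so that
\begin{equation}\label{eq:k}
\int_{|s|}^\infty k_t(\ell)\dd\ell=2\varphi(s/t),\qquad\int_0^\infty k_t(\ell)\dd t=1\quad(\ell>0).
\end{equation}

\begin{lemma}\label{lem:1d}
\begin{enumerate}
\item For every $\alpha>0$, we have $\frac\alpha4\E R^2+\int_0^\infty H_R\ge\Lambda\alpha^{1/3}$.
\item Let $t>0$. Suppose that random variables $u\in[-1,1]$ and $y$ satisfy $|y|\le\mathcal I(u)$ and $\E[\Psi'(u)y]=t\,\E[\Psi(u)R]$ for all polynomials $\Psi$. Then
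\[
\frac1C-\E y\ge\int_0^\infty k_t(\ell)H_R(\ell)\dd\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_R$. If $R=0$, then $H\equiv1$ and (1) is trivial. Otherwise $H$ decreases to $0$. The function $\chi:=\sqrt{-H'}=\sqrt{J(H)}$ is continuous, is locally Lipschitz where it is positive, and satisfies $\chi'=-\frac12R^*(H)\chi$ there almost everywhere. Hence
\[
\int_0^\infty\chi^2=1,\qquad\int_0^\infty\chi'^2=\tfrac14\E R^2,\qquad\int_0^\infty\ell\chi^2=\int_0^\infty H,
\]
and (1) follows from \eqref{eq:airy}.

For (2), the hypothesis extends by density to $\Psi\in C^1[-1,1]$. Put $S=t\,\Phi^{-1}(\frac{1+u}2)\in[-\infty,\infty]$, and write $y=2\varphi(S/t)\sigma$ with $|\sigma|\le1$. Taking $\Psi(u)=\Gamma(S)$, where $\Gamma'$ is continuous and compactly supported, we find $\E[\Gamma'(S)\sigma]=\E[\Gamma(S)R]$. Let $\Gamma$ be odd and let $\Gamma'$ decrease to $\mathbf 1_{[-\ell,\ell]}$. This gives
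\[
G(\ell):=1-\E[\sigma\mathbf 1_{|S|\le\ell}]=1-\E[R\,\sgn(S)\min\{|S|,\ell\}].
\]
The first expression shows that $G(\ell)\ge\Pp(|S|>\ell)$. The second shows that $G$ is Lipschitz, that $G(0)=1$, and that almost everywhere
\[
-G'(\ell)\le\E[|R|\mathbf 1_{|S|>\ell}]\le J\bigl(\Pp(|S|>\ell)\bigr).
\]
On the set $\{G<H\}$ we thus have $-G'\le J(H)=-H'$ almost everywhere. Consequently $G\ge H$. Finally, $1/C-\E y=\int_0^\infty k_tG$ by \eqref{eq:k}.
\end{proof}

\subsection{The scaling limit}
We now verify the hypothesis of Lemma~\ref{lem:1d}(2) in the limit.

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
Put $w=(2C/n)^{1/3}$, so that $\kappa n^{-1/3}=\Lambda w$. Implicit constants may depend on $L$, on the bound for $\delta/w$, and on the data $t,\Psi,\zeta$ fixed below. By \eqref{eq:delta}, \eqref{eq:d2} and Theorem~\ref{thm:rem},
\begin{equation}\label{eq:apriori}
\E_f[1-\nu\cdot a]+\E_f|\nu-a|^2+\E_f|\nu|_3^2=O(w).
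\end{equation}

\textbf{Step 1.}
Define
\[
A:=\frac1C\int_w^{\pi/2}U_\theta\dd\theta,\qquad
\lambda_j:=\min\{nA_j^2,L\},\qquad W_j:=\lambda_jA_j,\qquad\alpha:=\alpha(A)=W\cdot A .
\]
The functions $A_j,\lambda_j,W_j$ do not depend on $x_j$. By \eqref{eq:U}, we have $|A-a|\le w$ and $|A\cdot x|\le2$. Also $|W|+\alpha=O(1)$ and $|\lambda|^2\le n\alpha$. The map $s\mapsto s\min\{ns^2,L\}$ is $3L$-Lipschitz, so \eqref{eq:U} further gives
\begin{equation}\label{eq:hess}
\sum_{i,j}(D_jA_i)^2+\sum_{i,j}(D_jW_i)^2+|D\alpha|^2=O(\log^2w).
\end{equation}

Let $\omega$ satisfy $\omega=O(1)$ and $|D\omega|=O(1/w)$ uniformly. Apply the second identity in \eqref{eq:ibp} to $A_iW_j\omega$ and sum over $i,j$. By \eqref{eq:prod},
\begin{align*}
D_j^*(A_iW_j\omega)&=W_j\bigl(A_iD_j^*\omega-\omega(x^{\oplus j})D_jA_i\bigr),\\
D_i^*(A_iW_j\omega)&=A_i\bigl(W_jD_i^*\omega-\omega(x^{\oplus i})D_iW_j\bigr).
\end{align*}
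Using \eqref{eq:hess} and $A\cdot D^*\omega=O(1)-A\cdot D\omega$, we obtain
\[
\E_f[(W\cdot\nu)\,A\cdot D\omega]=-\E_f[(A\cdot\nu)\,W\cdot D^*\omega]+O(|\log w|).
\]
The first identity in \eqref{eq:ibp} gives $\E_f\sum_j\lambda_j\nu_jD_j^*\omega=0$. Adding it yields
\[
\E_f[(W\cdot\nu)\,A\cdot D\omega]=\E_f\sum_j\lambda_j\bigl(\nu_j-(A\cdot\nu)A_j\bigr)D_j^*\omega+O(|\log w|).
\]
We make three replacements, each with error $O(w^{-1/2})$ by \eqref{eq:apriori}. On the left, $(W\cdot\nu)A$ becomes $\alpha\nu$, since $\E_f|\nu-A|=O(\sqrt w)$. On the right, $(A\cdot\nu)A$ becomes $a$, since $\E_f|(A\cdot\nu)A-a|=O(w)$, $|\lambda|=O(w^{-3/2})$ and $D_j^*\omega=O(1)$. Then $D_j^*\omega$ becomes $x_j\omega$, since $\lambda_j\le L$. The result is
\begin{equation}\label{eq:stein}
\E_f[\alpha\,w\,\nu\cdot D\omega]=\E_f[r\omega]+O(\sqrt w),\qquad
r:=w\sum_j\lambda_jx_j(\nu_j-a_j).
\end{equation}
By Cauchy--Schwarz,
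\begin{equation}\label{eq:r}
r^2\le w^2n\alpha|\nu-a|^2=\frac{2C}w\,\alpha|\nu-a|^2 .
\end{equation}
In particular, $\E_fr^2=O(1)$.

\textbf{Step 2.}
Fix $t>0$ and polynomials $\Psi,\zeta$. Put $u=u_{tw}$, $y=\nu\cdot U_{tw}$ and $\omega=\Psi(u)\zeta(\alpha)$. This $\omega$ is admissible by \eqref{eq:U} and \eqref{eq:hess}. Since $|D_iu|\le1$, Taylor's formula and H\"older's inequality give
\[
w\bigl|\nu\cdot(D\Psi(u)-\Psi'(u)Du)\bigr|
\lesssim w\sum_i|\nu_i||D_iu|^{4/3}
\le w|\nu|_3|Du|^{4/3}\lesssim w^{-1/3}|\nu|_3 .
\]
The last expression has expectation $O(w^{1/6})$ by \eqref{eq:apriori}. Moreover, $w|D\zeta(\alpha)|\to0$ uniformly, and $w\,\nu\cdot Du=w\cot(tw)\,y$. Thus \eqref{eq:stein} becomes
\begin{equation}\label{eq:stein2}
\E_f[\alpha\zeta(\alpha)\Psi'(u)y]=t\,\E_f[r\zeta(\alpha)\Psi(u)]+o(1).
\end{equation}
By \eqref{eq:apriori}, both $\beta/w$ and $|\nu-a|$ tend to $0$ in probability. Hence \eqref{eq:prof} shows that, in probability,
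\begin{equation}\label{eq:y}
(|y|-\mathcal I(u))^+\to0,\qquad e_{tw}(a)-(1/C-y)\to0 .
\end{equation}

\textbf{Step 3.}
It suffices to prove the theorem along a further subsequence of any given subsequence. We may therefore assume that $(\alpha,r)$ converges in law to some $(\bar\alpha,\bar r)$. Then $\E_f\alpha(\nu)^{1/3}\to\E\bar\alpha^{1/3}$, because $\alpha(\nu)-\alpha(A)\to0$ in probability and both are bounded. Put $R=\bar r/\bar\alpha$ on $\{\bar\alpha>0\}$ and $R=0$ elsewhere. By \eqref{eq:r} and lower semicontinuity,
\begin{equation}\label{eq:part1}
\liminf\frac C{2w}\E_f|\nu-a|^2\ge\frac14\E[\bar\alpha R^2].
\end{equation}
On $\{\bar\alpha>0\}$, let $H^{\bar\alpha}$ be the function $H_R$ formed with the conditional law of $R$ given $\bar\alpha$.

For fixed $t$, take a subsequence that realizes $\liminf\E_fe_{tw}(a)$ and along which $(\alpha,r,u,y)$ converges in law. By \eqref{eq:stein2} and \eqref{eq:y}, the limit satisfies the hypotheses of Lemma~\ref{lem:1d}(2) conditionally on $\bar\alpha$, almost surely on $\{\bar\alpha>0\}$. On $\{\bar\alpha=0\}$, the limit of $1/C-y$ is nonnegative. Hence
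\[
\liminf\E_fe_{tw}(a)\ge\E\Bigl[\mathbf 1_{\bar\alpha>0}\int_0^\infty k_t(\ell)H^{\bar\alpha}(\ell)\dd\ell\Bigr].
\]
The law of $(\bar\alpha,\bar r)$ does not depend on $t$. We substitute $\theta=tw$ in \eqref{eq:d2} and apply Fatou's lemma, \eqref{eq:k} and \eqref{eq:part1}. Lemma~\ref{lem:1d}(1) then gives
\[
\liminf\frac\delta w\ge\E\Bigl[\mathbf 1_{\bar\alpha>0}\Bigl(\frac{\bar\alpha}4\E[R^2\mid\bar\alpha]+\int_0^\infty H^{\bar\alpha}\Bigr)\Bigr]\ge\Lambda\,\E\bar\alpha^{1/3}.\qedhere
\]
\end{proof}

\subsection{Smoothed majority functions}
Smoothed majority functions were used in~\cite{ILHV} to prove $K_2\ge C$. We let the smoothing depend on $N$.

\begin{proposition}\label{prop:test}
As $N\to\infty$, we have $K_2(N)\ge C-(\kappa+o(1))N^{-1/3}$.
\end{proposition}

\begin{proof}
Fix an even $\chi\in C_c^\infty(\R)$ with $\int_\R\chi^2=1$. Put
\[
\phi(s)=\int_0^s\chi^2,\qquad w=(2C/N)^{1/3},\qquad S=N^{-1/2}\sum_ix_i,\qquad f=\phi(S/w).
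\]
Then $\E f=0$ and $|f|\le\frac12$. Since $N^{-1/2}=o(w)$, the classical Berry--Esseen theorem gives $\E\Theta(S/w)=\frac w{2C}\int\Theta+o(w)$ for each compactly supported $\Theta$ of bounded variation. Taking $\Theta=\frac12-|\phi|$, we get
\begin{equation}\label{eq:num}
\E|f|=\frac12\Bigl(1-\frac wC\int_\R|s|\chi^2\dd s+o(w)\Bigr).
\end{equation}

Write $s=S/w$ and $\eta=2/(w\sqrt N)$, so that $\eta^2=2w/C$. Let $d_-$ and $d_+$ be the averages of $\chi^2$ over $[s-\eta,s]$ and $[s,s+\eta]$. Then $w\sqrt N\,D_if=d_{\mp}$ when $x_i=\pm1$. Let $p$ be the proportion of coordinates equal to $1$, and put $d=pd_-+(1-p)d_+$. Cauchy--Schwarz gives $p(1-p)(\sqrt{d_+}+\sqrt{d_-})^2\le d$, so
\[
w|Df|=\sqrt{d^2+p(1-p)(d_+-d_-)^2}\le d+\tfrac12\bigl(\sqrt{d_+}-\sqrt{d_-}\bigr)^2 .
\]
For the first term, \eqref{eq:BE} yields
\[
\E[d/w]=N^{-1/2}\sum_i\E D_if=\E[Sf]\le\tfrac12\E|S|=\tfrac1{2C}+o(w).
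\]
The second term vanishes for $s$ outside a fixed compact set. By the triangle inequality in $L^2$,
\[
\bigl(\sqrt{d_+}-\sqrt{d_-}\bigr)^2\le\frac1\eta\int_s^{s+\eta}(\chi(\ell)-\chi(\ell-\eta))^2\dd\ell=\eta^2\bigl(\chi'(s)^2+O(\eta)\bigr).
\]
Hence $\E|Df|\le\frac1{2C}\bigl(1+\frac wC\int_\R\chi'^2+o(w)\bigr)$. Together with \eqref{eq:num}, this gives
\[
K_2(N)\ge C-w\int_\R(\chi'^2+|s|\chi^2)\dd s-o(w).
\]
The infimum of the integral over $\chi$ is $\Lambda$ by \eqref{eq:airy}.
\end{proof}

\section{Subquadratic redistribution}\label{sec:sub}

For $q<2$, the vertices at which $V$ is nearly extremal have a rigid structure. We first extend the description of maximizers in Theorem~\ref{thm:HW} to maximizing sequences.

\begin{lemma}[Maximizing sequences]\label{lem:compact}
Suppose that $\tilde q_k\to q\in(1,2)$, $|z^k|_{\tilde q_k}=1$ and $\B(z^k)\to C_q$. Along a subsequence, there are a sign, an integer $m\ge1$ and sets $I_k$ of size $m$ such that $|z^k\mp m^{-1/q}\mathbf 1_{I_k}|\to0$. If $\B(z^k)>1$ for all $k$, then $m\ge2$.
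\end{lemma}

\begin{proof}
Suppose that $z_1\ne0$ and that $z'$ is obtained from $z$ by deleting some coordinates other than the first. Since $1-(1+t)e^{-t}\le t^2/2$, the integral formula gives
\begin{equation}\label{eq:del}
\overline\B(z)-\overline\B(z')\le\frac{|z-z'|^2}2\int_0^\infty(1+|z_1|s)e^{-|z_1|s}\dd s=\frac{|z-z'|^2}{|z_1|}.
\end{equation}
Both $\B$ and $\overline\B$ are Lipschitz for the $\ell^2$-norm. They therefore extend to infinite sequences, together with \eqref{eq:del} and the bounds $\B\le\overline\B\le C_q|\cdot|_q$.

Order the coordinates of $z^k$ by decreasing modulus. Then $|z^k_j|\le j^{-1/\tilde q_k}$, so a subsequence converges in $\ell^2$ to some $z$. This limit satisfies $|z|_q\le1$ and $\B(z)=C_q$, whence $|z|_q=1$. For $j\ge2$, \eqref{eq:del} gives
\[
C_q\le C_q(1-|z_j|^q)^{1/q}+z_j^2/|z_1|\le C_q-\tfrac12|z_j|^q+z_j^2/|z_1| .
\]
The nonzero coordinates of $z$ are thus bounded away from $0$. So $z$ has finite support, and Theorem~\ref{thm:HW} gives its form.

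If $m=1$, then $|z_1^k|\to1$ and $\max_{j\ge2}|z_j^k|\to0$. For large $k$, \eqref{eq:del} then yields
\[
\B(z^k)\le|z_1^k|+\sum_{j\ge2}\frac{(z_j^k)^2}{|z_1^k|}
\le1-\bigl(\tfrac12-o(1)\bigr)\sum_{j\ge2}|z_j^k|^{\tilde q_k}\le1.\qedhere
\]
\end{proof}

\begin{lemma}[Non-extremal neighbors]\label{lem:nb}
For every $q\in[q_1,2)$ there is $\eta\in(0,2-q)$ with the following property. Let $|\tilde q-q|\le\eta$, let $\tilde p$ be conjugate to $\tilde q$, and let $h:\{-1,1\}^N\to[-1,1]$. If $|V(x)|_{\tilde p}>\max\{1,C_q-\eta\}$, then some index $i$ satisfies
\[
|V_i(x)|\ge\eta,\qquad|V(x^{\oplus i})|_{\tilde p}\le C_q-\eta .
\]
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\eta\to0$. We suppress its index and pass to subsequences freely. After reflections, $x=(-1,\dots,-1)$.

Choose $z$ with $|z|_{\tilde q}=1$ and $z\cdot V(x)=|V(x)|_{\tilde p}$. By \eqref{eq:zV} and continuity of $C_q$, we have $1<\B(z)\to C_q$ and $\int e_\theta(z)\dd\theta\to0$. By Lemma~\ref{lem:compact}, after permuting coordinates and possibly replacing $h$ by $-h$, we may assume that $z\to m^{-1/q}\mathbf 1_{\{1,\dots,m\}}$ with $m\ge2$. In particular, $V_1(x)=|V(x)|_{\tilde p}\,z_1^{\tilde q-1}$ is bounded below by a positive constant.

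Put $x'=x^{\oplus1}$. Since the conclusion fails, $|V(x')|_{\tilde p}>C_q-\eta$. Choose $z'$ for $V(x')$ in the same way. Its first coordinate is bounded below by a positive constant, because $V_1(x')=V_1(x)$. Lemma~\ref{lem:compact} now gives $|x'z'-m'^{-1/q}\mathbf 1_I|\to0$, where $\#I=m'$ is fixed and $1\in I$. Set
\[
X=\sum_{j\le m}\frac{\mathbf 1_{Y_j\ne x_j}-s}{\sqrt{s(1-s)}},\qquad
X'=-\sum_{j\in I}\frac{\mathbf 1_{Y_j\ne x_j'}-s}{\sqrt{s(1-s)}} .
\]
By \eqref{eq:zV} at $x$ and $x'$, and the Lipschitz continuity of $e_\theta$,
\begin{equation}\label{eq:two}
\int_0^{\pi/2}\Bigl(\E_{x,\theta}[|X|-h(Y)X]+\E_{x',\theta}[|X'|-h(Y)X']\Bigr)\dd\theta\to0 .
\end{equation}
Let $s\le1/(2m+2m')$, and consider the event $\mathcal A=\{Y_1=-1,\ Y_2=1\}$. On $\mathcal A$ we have $X\ge1$, $X'\le-1$ and $\Pp_{x',\theta}\le\Pp_{x,\theta}$. The integrand in \eqref{eq:two} is therefore at least
\[
\E_{x',\theta}\bigl[\bigl((1-h(Y))+(1+h(Y))\bigr)\mathbf 1_{\mathcal A}\bigr]=2s^2 .
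\]
This contradicts \eqref{eq:two}.
\end{proof}

\begin{proposition}[Redistribution]\label{prop:redis}
With the notation of Lemma~\ref{lem:nb},
\[
K_{\tilde q}\le\max\Bigl\{1,\ C_q-\frac\eta2,\ \Bigl(C_{\tilde q}^{\tilde p}-\frac{\eta^{\tilde p+1}}4\Bigr)^{1/\tilde p}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Call a vertex \emph{high} if $|V|_{\tilde p}>\max\{1,C_q-\eta\}$ there, and \emph{low} if $|V|_{\tilde p}\le C_q-\eta$. Consider every edge $\{x,x^{\oplus i}\}$ that joins a high vertex to a low vertex and has $|V_i|\ge\eta$. Multiply $V_i$ by $1-\eta/4$ at the high end and by $1+\eta/4$ at the low end. Since $D_if$ and $V_i$ agree at the two ends, the new field $\widetilde V$ still satisfies \eqref{eq:cov}.

At a low vertex, $|\widetilde V|_{\tilde p}\le(1+\eta/4)(C_q-\eta)\le C_q-\eta/2$. At a high vertex, Lemma~\ref{lem:nb} gives $|\widetilde V|_{\tilde p}^{\tilde p}\le C_{\tilde q}^{\tilde p}-\eta^{\tilde p+1}/4$. At every other vertex, $\widetilde V=V$ has norm at most $1$. H\"older's inequality completes the proof.
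\end{proof}

\section{Sharp Poincar\'e inequalities}\label{sec:final}

We now derive the statements of the introduction, beginning with the one that the other two use.

\begin{corollary}[Fixed dimension]\label{cor:dim}
As $N\to\infty$, we have $K_2(N)=C-(\kappa+o(1))N^{-1/3}$.
\end{corollary}

\begin{proof}
Let $f$ attain $K_2(N)$. Proposition~\ref{prop:test} gives $\delta\le(\kappa+o(1))N^{-1/3}$. Apply Theorem~\ref{thm:airy} with $n=N$ and $L=2$. With $\rho_i=N\nu_i^2$, we have
\[
\alpha(\nu)=\frac1N\sum_i\min\{\rho_i^2,2\rho_i\}\ge\frac1N\sum_i(2\rho_i-1)=1 .
\]
Hence $\delta\ge(\kappa-o(1))N^{-1/3}$.
\end{proof}

\begin{corollary}[Optimal remainder]\label{cor:rem}
For an absolute constant $c\in(0,1]$, every $f$ satisfies
\[
\E|f-\E f|\le C\,\E\sqrt{|Df|_2^2-c|Df|_3^2}.
\]
The inequality \eqref{eq:family} holds with a dimension-free $c_{r,\gamma}>0$ if and only if $\gamma\ge2$ and $\gamma(\frac12-\frac1r)\ge\frac13$.
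\end{corollary}

\begin{proof}
Theorem~\ref{thm:rem} is \eqref{eq:family} with $(r,\gamma)=(3,2)$. The first assertion follows because $\sqrt{1-t}\ge1-t$ on $[0,1]$. For a unit vector $\nu$, we have $|\nu|_r\le|\nu|_3$ if $r\ge3$, and $|\nu|_r\le|\nu|_3^{6(1/2-1/r)}$ if $2<r<3$. The two conditions therefore imply $|\nu|_r^\gamma\le|\nu|_3^2$, which proves sufficiency.

Conversely, suppose that \eqref{eq:family} holds. Since $|\nu|_r\ge N^{1/r-1/2}$, Proposition~\ref{prop:test} forces $\gamma(\frac12-\frac1r)\ge\frac13$.

To see that $\gamma\ge2$, let $\mathcal H\subset\{-1,1\}^{2^k-1}$ be the Hamming code. It has measure $2^{-k}$, and each point outside it has exactly one neighbor in it. For a function $F$ on another cube and $b>0$, put
\[
f(x,y)=F(x)+2b\,|DF(x)|\,\mathbf 1_{\mathcal H}(y).
\]
For $y\notin\mathcal H$, we have $|Df|=\sqrt{1+b^2}\,|DF|$ and $|Df|_r\ge b|DF|$. The points with $y\in\mathcal H$ contribute $O_{F,b}(2^{-k/2})$ to $\E|Df|$. Let $k\to\infty$ in \eqref{eq:family}, and then take the supremum over $F$. We obtain
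\[
C\le\sqrt{1+b^2}\,\Bigl(C-c_{r,\gamma}\,b^\gamma(1+b^2)^{-\gamma/2}\Bigr).
\]
As $b\to0$, this requires $\gamma\ge2$.
\end{proof}

\begin{corollary}[Subquadratic gradients]\label{cor:sub}
We have $K_q<C_q$ for $q_1<q<2$, and $\{q\in[1,2]:K_q=1\}=[1,q_*]$ for some $q_*\in(q_1,2)$. As $\varepsilon=\frac1q-\frac12\downarrow0$,
\[
K_q=C\Bigl(\frac{3C\varepsilon}{e\kappa}\Bigr)^{3\varepsilon}+o(\varepsilon).
\]
\end{corollary}

\begin{proof}
\textbf{Step 1.}
Put $n=(\kappa/(3C\varepsilon))^3$. The expansion is equivalent to
\[
T:=\varepsilon^{-1}\log(K_q/C)+\log n\to-3 .
\]
Since $|Df|_q\le N^\varepsilon|Df|$, Proposition~\ref{prop:test} with $N=\lceil n\rceil$ gives $T\ge-3-o(1)$.

Choose $f$ with $\E|f-\E f|\ge e^{-\varepsilon^2}K_q\,\E|Df|_q>0$, that is, $C-\delta\ge e^{-\varepsilon^2}K_q\,\E_f|\nu|_q$. By Jensen's inequality, $\log|\nu|_q\ge-\varepsilon\sum_i\nu_i^2\log\nu_i^2$. Therefore
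\begin{equation}\label{eq:T}
T\le-\frac\delta{C\varepsilon}+\E_f\sum_i\nu_i^2\log(n\nu_i^2)+\varepsilon .
\end{equation}
Jensen's inequality also bounds the sum by $3\log(n^{1/3}|\nu|_3^2)$. By Theorem~\ref{thm:rem}, its expectation is at most $3\log(\delta/\varepsilon)+O(1)$. Since $T$ is bounded below, it follows that $\delta=O(\varepsilon)$.

\textbf{Step 2.}
Fix $L\ge1$. We use $\log^+t\le3t^{1/3}$, $\log t\le3(t^{1/3}-1)$ and $\sum_i|\nu_i|^{8/3}\le|\nu|_3^2$ to get
\begin{align*}
\sum_i\nu_i^2\log(n\nu_i^2)
&\le\log\alpha(\nu)+\sum_i\nu_i^2\log^+\frac{n\nu_i^2}L\\
&\le3\alpha(\nu)^{1/3}-3+3(n/L)^{1/3}|\nu|_3^2 .
\end{align*}
Theorem~\ref{thm:airy} gives $3\E_f\alpha(\nu)^{1/3}\le\delta/(C\varepsilon)+o(1)$. By Theorem~\ref{thm:rem}, the last term has expectation $O(L^{-1/3})$. Thus \eqref{eq:T} yields $\limsup T\le-3+O(L^{-1/3})$. Letting $L\to\infty$ proves the expansion.

\textbf{Step 3.}
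For $q_1<q<2$ we have $C_q>1$, so Proposition~\ref{prop:redis} with $\tilde q=q$ gives $K_q<C_q$. Next apply it with $q=q_1$. Since $C_{\tilde q}\to1$ as $\tilde q\downarrow q_1$, it gives $K_{\tilde q}\le1$ for all $\tilde q$ close to $q_1$. The function $f(x)=x_1$ shows that $K_q\ge1$ for every $q$. Finally, $q\mapsto K_q$ is a supremum of continuous nondecreasing functions, and it tends to $C>1$ as $q\uparrow2$. Hence $\{q:K_q=1\}$ is a closed interval $[1,q_*]$ with $q_1<q_*<2$.
\end{proof}

\end{document}
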